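\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\def\scri{\mathcal{I}}
\def\d{\mathrm{d}}
\def\Sch{\mathcal{S}}
\def\Hil{\mathcal{H}}
\def\Fock{\mathcal{F}}
\def\Pol{\mathcal{P}}
\def\Rbb{\mathbb{R}}
\def\Sbb{\mathbb{S}}
\def\Real{\mathrm{Re}\,}
\newcommand{\br}[1]{\langle #1\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\endpf{\hfill$\square$\medskip}

\begin{document}

\title{Energy Flux and Infrared Sectors at Null Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical flux of gravitational energy across null infinity is
non-negative at every point. The quantum flux is not, and we determine
what replaces this property. Suppose that the normal ordered two-point
function of the Bondi news falls off as $|u|^{-p}$ in each retarded
time, with $p>1$. Then on every generator the expected flux $\rho$
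satisfies
$\int q\rho\,\d u\ge\langle|Q|^2\rangle/\int q^{-1}\d u$, where $Q$ is
the memory and $q$ is any non-negative polynomial of degree less than
$2p-1$. Conversely, every Schwartz function that satisfies these
inequalities strictly is the flux of a state with the given fall-off
and memory. Hence there are no other quantum energy inequalities. We
also give necessary and sufficient conditions on the fall-off for the
flux to be pointwise non-negative, and for the displaced Fock
representations to account for all states.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Few results in general relativity tie geometry to physics as directly
as the mass loss formula of Bondi and Sachs \cite{bondi}. The curvature
of the connection induced on null infinity $\scri$ defines the news
tensor $N_{ab}$, and the square of the news is the flux of energy.
Ashtekar and Streubel derived this flux from symplectic geometry, as
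part of the momentum map of the Bondi Metzner Sachs (BMS) group
\cite{as}, and Ashtekar quantized the resulting phase space
\cite{aa-asym}. A wave defines a state in his Fock space only if its
infrared charge, or memory, $Q_{ab}=\int N_{ab}\,\d u$ vanishes. Waves
with memory are accommodated in displaced Fock representations. In
coherent states the expected fluxes agree with the classical ones. This
framework, reviewed in \cite{aa}, is our starting point. It leaves two
basic questions open. Do the displaced Fock representations contain all
states with reasonable fall-off? And which fluxes are possible in
states that are not coherent?

The first question is not vacuous, because massless fields have many
other representations of positive energy \cite{kpr}. Prabhu,
Satishchandran and Wald formulated scattering theory in terms of
Hadamard states with decaying correlations at $\scri$, and studied
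direct integrals of displaced Fock representations \cite{psw,ps}. These
constructions supply a large class of states. To our knowledge, it has
not been shown that a fall-off condition forces a state into this
class.

More is known about the second question. The null energy integrated
along a complete null line is non-negative \cite{klink}. In two
dimensions, smooth local averages have optimal lower bounds
\cite{flanagan}. In four dimensions, Fewster and Roman showed that
local averages along a null line are unbounded below \cite{fr}, and
transverse smearing does not cure this \cite{ff}. The fluctuations of
the Bondi mass also diverge \cite{bchw}. The work closest to ours is
that of Freivogel and Stoffels \cite{fs}, who examined the even moments
of the null energy of a scalar field. They argued that these moments
are positive, found states that evade the argument through their
infrared behavior, and conjectured that positivity of one even moment
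is tied to finiteness of the next. These works establish or exclude
particular inequalities. They do not determine the set of possible
fluxes.

We will answer both questions in terms of one property of the state,
the fall-off $w(u)w(u')$ of its normal ordered two-point function.

i) The displaced Fock representations account for all states with
fall-off $w$ if and only if
$\int_1^\infty(\int_{|u|>R}w\,\d u)^2\,\d R/R$ is finite (Theorem 1).
Every power $w\sim|u|^{-p}$ with $p>1$ qualifies.

ii) For these powers, the expected flux $\rho$ satisfies
\be\label{main}
\int q(u)\,\rho(u,x)\,\d u\;\ge\;\langle|Q(x)|^2\rangle\,
\Big(\int\frac{\d u}{q(u)}\Big)^{-1}
\ee
on each generator $x$, for all polynomials $q\ge0$ of degree less than
$2p-1$ (Theorem 2).

iii) \emph{There is no further constraint.} Every Schwartz function
that satisfies (\ref{main}) strictly is exactly the flux of a state
with the given fall-off and memory (Theorem 3).

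iv) The flux is pointwise non-negative in all states with fall-off $w$
if and only if $\int\log w/(1+u^2)\,\d u=-\infty$ (Theorem 4).

Section \ref{s2} sets up the framework and the fall-off conditions.
Section \ref{s3} treats the infrared sectors and section \ref{s4} the
flux. Section \ref{s5} discusses the scope of the results. We use units
in which $32\pi G=\hbar=c=1$ and normalize the flux as in \cite{ps}, so
that its classical value is $N_{ab}N^{ab}$. We write
$\br{u}=(1+u^2)^{1/2}$. The statement that a smooth field is $O(w)$
will mean that the field \emph{and each of its derivatives} is bounded
by a constant times $w$. Constants $C,c>0$ may change from line to
line.

\section{Asymptotic quantization}
\label{s2}

We first recall the algebra of the news and its standard
representations, and then specify the states to be studied.

\subsection{Basic structure}
\label{s2.1}

Fix a Bondi frame, with coordinates $(u,x)\in\Rbb\times\Sbb^2$ on
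$\scri$. Test fields are real, symmetric, trace-free, transverse
tensors $f_{ab}$ in the Schwartz space $\Sch$. We suppress indices,
write $f\cdot g=f_{ab}g^{ab}$, and extend multilinear expressions to
complex fields without conjugation. The smeared operators
$N[f]=\int N\cdot f\,\d u\,\d^2x$ satisfy
\be\label{ccr}
[N[f],N[g]]=i\Omega(f,g),\qquad
\Omega(f,g)=\frac12\int f\cdot\partial_u g\;\d u\,\d^2x .
\ee
Up to a constant rescaling of $f$, these are the relations of
\cite{aa}. The operators $W[f]=\exp iN[f]$ generate the Weyl algebra.
The vacuum is the Gaussian state with two-point function
\be\label{vac}
K(f,g)=\frac1{4\pi}\int_0^\infty\!\omega\,\d\omega\int\d^2x\;
\hat f(-\omega,x)\cdot\hat g(\omega,x),\qquad
\hat f=\int f e^{i\omega u}\,\d u ,
\ee
and it defines the representation $\pi_0$ on the Fock space $\Fock$.
For real $f$, Plancherel's theorem gives
\be\label{gag}
K(f,f)=\frac1{8\pi}\int\d^2x\iint
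\frac{|f(u,x)-f(u',x)|^2}{(u-u')^2}\,\d u\,\d u' .
\ee

Let $Q(x)$ be a smooth, symmetric, trace-free tensor on $\Sbb^2$. The
\emph{displaced Fock representation} with memory $Q$ is
\be\label{piQ}
\pi_Q(W[f])=\exp\Big(i\int g_0\,Q\cdot f\,\d u\,\d^2x\Big)\,\pi_0(W[f]),
\qquad g_0(u)=\frac1{\pi(1+u^2)} .
\ee
One may replace $g_0$ by any $g\in C_c^\infty(\scri)$ with
$\int g\,\d u=1$. This changes the exponent by a functional that is
bounded in the norm (\ref{gag}), and so gives an equivalent
representation.

Two further pieces of notation will be useful. First, $e_\alpha$ will
be an orthonormal basis of real tensor harmonics, with multipole orders
$\ell_\alpha\ge2$. By rotational invariance,
\be\label{kappa}
\sum_{\ell_\alpha\le L}|e_\alpha(x)|^2=\kappa:=\frac{(L+1)^2-4}{2\pi}
\ee
for all $x$. Note that $\kappa$ can be made as large as we please.
Second, a function of $u$ will be called \emph{one-sided} if it has the
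form $Z(u)=\int_0^\infty z(\omega)e^{i\omega u}\d\omega$, with $z$ a
tempered distribution supported in $[0,\infty)$. Polynomials and real
powers of $1-iu$ are one-sided. So are products of smooth one-sided
functions whose derivatives are polynomially bounded. An important
example is $e^{i\theta}=(1+iu)/(1-iu)$, where $u=\tan(\theta/2)$. An
integrable one-sided function has zero integral, and a one-sided
complex test field satisfies $K(\bar f,f)=0$.

\subsection{Fall-off conditions}
\label{s2.2}

\textbf{Definition 1:} A \emph{weight} is a smooth, positive, even,
integrable function $w(u)$, non-increasing in $|u|$, whose derivatives
satisfy $|\partial_u^jw|\le C_jw$.\medskip

\textbf{Definition 2:} A state on the Weyl algebra has \emph{fall-off
$w$} if its Gel'fand Naimark Segal (GNS) representation is regular, the
cyclic vector $\Psi$ is in the domain of every $N[f]$, and
\be\label{two}
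\langle N[f]\Psi,\,N[g]\Psi\rangle=K(f,g)+S(f,g),
\ee
where $S$ has a smooth kernel that is $O(w(u)w(u'))$. If
$w=\br{u}^{-p}$, with $p>1$, we speak of \emph{fall-off $p$}.\medskip

This is a Hadamard condition of the type used in \cite{psw,ps}. Nothing
is assumed about higher correlation functions. Since the BMS group
preserves the vacuum and acts affinely on the generators, fall-off $p$
is a BMS invariant notion.

The kernel $S$ is real and symmetric, and $K+S\ge0$ in the sense that
$(K+S)(\bar f,f)\ge0$ for all complex $f$. Conversely, given such an
$S$ and a real field $N_0$, the formula
\be\label{gauss}
W[f]\;\mapsto\;\exp\Big(i\int N_0\cdot f\,\d u\,\d^2x
-\tfrac12(K+S)(f,f)\Big)
\ee
defines a Gaussian state, whose normal ordered kernel is
$S+N_0\otimes N_0$.

Let $s_x(u,u')$ be the scalar obtained from the kernel of $S$ by
putting both points on the generator $x$ and contracting the tensor
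indices. We write $s_x(f,g)=\iint f(u)s_x(u,u')g(u')\,\d u\,\d u'$,
which is a bounded form on $L^1(w\,\d u)$. The two quantities of
interest are
\be
\rho(u,x)=s_x(u,u),\qquad M(x)=s_x(1,1).
\ee
The first is the expectation value of $:\!N_{ab}N^{ab}\!:$. We call it
the \emph{flux}, and we also refer to it as the \emph{diagonal} of $S$.
The expected Bondi mass decreases at the rate $\int\rho\,\d^2x$. The
second quantity will turn out to be the mean square memory.

\section{Infrared sectors}
\label{s3}

This section has two parts. We first decompose states with suitable
fall-off according to their memory. We then show that the condition on
the fall-off cannot be weakened. Set $w^*(R)=\int_{|u|>R}w\,\d u$.
\medskip

\textbf{Theorem 1:} \emph{Suppose that
\be\label{dini}
\int_1^\infty w^*(R)^2\,\frac{\d R}{R}<\infty .
\ee
Then every state $\varphi$ with fall-off $w$ has the form
$\varphi=\int\varphi_Q\,\d\mu(Q)$, where $\mu$ is a probability measure
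on smooth memories, $\varphi_Q$ is a density matrix in $\pi_Q$, and
$\int|Q(x)|^2\d\mu=M(x)$. In particular, $\varphi$ is a density matrix
in Fock space if $M\equiv0$. If (\ref{dini}) fails, some state with
fall-off $w$ is not such a mixture.}\medskip

For $w=\br{u}^{-1}\log^{-a}(e+u^2)$, the memory integral converges when
$a>1$, while (\ref{dini}) holds only when $a>3/2$.

\subsection{Completeness of the displaced Fock representations}
\label{s3.1}

The idea is to close each generator into a circle. There the news
becomes a current with a central zero mode, as in \cite{bmt}. We then
apply the number operator criterion of \cite{chaiken}, whose short
proof is included.

\emph{Step 1: Extension to the circle.} Let $(\pi,\Hil,\Psi)$ be the
GNS representation of $\varphi$. Let $X$ be the Hilbert space of real
fields for which
\be
\|f\|^2=K(f,f)+\int w|f|^2\,\d u\,\d^2x
\ee
is finite, with $K$ given by (\ref{gag}). Let $\bar\Sch$ be the closure
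of $\Sch$ in $X$. Since $w$ is integrable,
\be
\|(\pi(W[f])-1)\Psi\|\le\|N[f]\Psi\|\le C\|f\|,\qquad
|\Omega(f,g)|\le2\|f\|\,\|g\| .
\ee
By the Weyl relations and cyclicity, $f\mapsto\pi(W[f])$ is strongly
continuous in this norm, and extends to a regular representation over
$\bar\Sch$. Passing to the limit in
$(e^{itN[f]}-1)\Psi=i\int_0^te^{it'N[f]}N[f]\Psi\,\d t'$ shows that
(\ref{two}) extends as well.

Now let $F$ be a smooth field on $\Sbb^1\times\Sbb^2$, with $\theta$ as
the coordinate on $\Sbb^1$. Changing variables in (\ref{gag}) gives
$K(F,F)=\pi\sum_{m\ge1}m\int|F_m|^2\d^2x$, where
$F=\sum F_me^{im\theta}$. Take $\chi\in C_c^\infty(\Rbb)$ with
$\chi(0)=1$. Since (\ref{gag}) is dilation invariant and $F,\chi$ are
bounded, the fields $\chi(u/R)F$ are bounded in $X$. As $R\to\infty$
they converge to $F$ in the weighted $L^2$ norm, and hence weakly in
$X$. Therefore $F\in\bar\Sch$, and $\Omega$ is still given by
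(\ref{ccr}) on such fields. Test fields are themselves smooth on
$\Sbb^1\times\Sbb^2$. So finite sums of $e_\alpha$ multiplied by
trigonometric polynomials in $\theta$ are dense in $\bar\Sch$.

We can thus define
\be
Q_\alpha=N[e_\alpha],\qquad
a_{m\alpha}=(\pi m)^{-1/2}\,N[e^{im\theta}e_\alpha],\quad m\ge1 .
\ee
By (\ref{ccr}), the $a_{m\alpha}$ are annihilation operators of
independent oscillators and the $Q_\alpha$ are central. In $\pi_0$, the
$a_{m\alpha}$ annihilate the vacuum and $Q_\alpha=0$.

\emph{Step 2: The number of quanta is finite.} The vacuum term in
(\ref{two}) does not contribute to $\|a_{m\alpha}\Psi\|^2$. Summing
over $\alpha$ takes the trace of a smooth kernel on $\Sbb^2$, so
\be\label{number}
\sum_{m,\alpha}\|a_{m\alpha}\Psi\|^2=\sum_{m\ge1}\frac1{\pi m}
\int s_x(e^{-im\theta},e^{im\theta})\,\d^2x .
\ee
Let $R\ge1$. The region in which both $|u|$ and $|u'|$ exceed $R$
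contributes at most $Cw^*(R)^2$ to $s_x(e^{-im\theta},e^{im\theta})$.
In the rest of the plane, integrate by parts in a variable that is
confined to $[-R,R]$, using
$e^{im\theta}=(1+u^2)\,\partial_ue^{im\theta}/2im$. This gives a
contribution of at most $CR^2/m$. With $R=m^{1/4}$, the sum
(\ref{number}) is bounded by
$C\sum_m m^{-1}\big(m^{-1/2}+w^*(m^{1/4})^2\big)$, which converges by
(\ref{dini}).

\emph{Step 3: Decomposition.} Enumerate the oscillators as
$a_1,a_2,\ldots$, and let $P_J$ project on the joint kernel of those
with $i>J$. Their number operators commute and have integer spectrum.
Hence
\be
\|(1-P_J)\Psi\|^2\le\sum_{i>J}\|a_i\Psi\|^2\;\longrightarrow\;0 .
\ee
Let $\Hil_0$ be the range of $P_0$. The closed subspace that the
oscillators generate from it is $\Fock\otimes\Hil_0$. By the Stone-von
Neumann theorem for the first $J$ oscillators, this subspace contains
the range of $P_J$, and so it contains $\Psi$. It is invariant under
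the $e^{itQ_\alpha}$, which act on the second factor. By density and
cyclicity it is all of $\Hil$.

The space $\Hil$ is separable, so we can diagonalize the $Q_\alpha$
simultaneously. Let $\mu$ be their joint distribution in $\Psi$. Since
$\iint S\,\d u\,\d u'$ is a smooth kernel on $\Sbb^2\times\Sbb^2$,
\be
\int\sum_\alpha\ell_\alpha^{\,j}\,Q_\alpha^2\;\d\mu
=\sum_\alpha\ell_\alpha^{\,j}\,S(e_\alpha,e_\alpha)<\infty
\ee
for every $j$. Thus $Q=\sum Q_\alpha e_\alpha$ is smooth almost surely,
and $\int|Q(x)|^2\d\mu=M(x)$.

Finally, $g_0\,\d u=\d\theta/2\pi$, so the zero mode of $F$ is
$\int g_0F\,\d u$. For the dense set of fields in Step 1, $\pi(W[F])$
therefore acts in the fiber over $Q$ as $\pi_Q(W[F])\otimes1$. By
continuity the same holds for all test fields. Tracing over the second
factor defines $\varphi_Q$. \endpf

\emph{Remark:} By Step 1 and Mazur's lemma, $e_\alpha$ is a norm limit
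of convex combinations of the fields $\chi(u/R)e_\alpha$ with
$R\to\infty$. So if $\varphi$ is a density matrix in a single $\pi_Q$,
the $Q_\alpha$ are the components of that $Q$, and $M=|Q|^2$.

\subsection{Necessity of the fall-off condition}
\label{s3.2}

The counterexample is a coherent state, of the kind studied in
\cite{roep}. Take $S=0$ and $N_0=w(u)e(x)$ in (\ref{gauss}), where $e$
is one of the $e_\alpha$. This state has fall-off $w$. Suppose that it
is a mixture as in Theorem 1.

Consider test fields $f(u)e(x)$ with $\int g_0f\,\d u=0$. On these,
every $\pi_Q$ agrees with $\pi_0$. If a sequence of them has
$K(f_je,f_je)\to0$, the expectation value of $W[f_je]$ in the mixture
tends to $1$ by dominated convergence. By (\ref{gauss}), such a
sequence cannot have $\int wf_j\,\d u=\pi$. Hence
$f\mapsto\int wf\,\d u$ is bounded in the norm $K$ on this subspace. By
the Hahn-Banach theorem, $w-\lambda g_0$ defines a bounded functional
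for some real $\lambda$, that is,
\be\label{coh}
\int_0^\infty|\hat w(\omega)-\lambda e^{-\omega}|^2\,
\frac{\d\omega}{\omega}<\infty .
\ee
Continuity at $\omega=0$ forces $\lambda=\hat w(0)$. Integrating over
successive periods and using monotonicity of $w$, we find
\be
\hat w(0)-\hat w(\omega)=\int w\,(1-\cos\omega u)\,\d u
\;\ge\; w^*(2\pi/\omega).
\ee
Since $|1-e^{-\omega}|\le\omega$, (\ref{coh}) implies (\ref{dini}).
This completes the proof of Theorem 1. \endpf

\section{Energy flux in the quantum theory}
\label{s4}

We first derive the inequalities satisfied by the flux. We then
construct states with prescribed flux and draw some consequences.
Finally, we determine when the classical positivity survives.

Let $\Pol_k$ be the cone of real polynomials of degree at most $2k$
that are non-negative on $\Rbb$. For $q\in\Pol_k$ set
\be
I(q)=\Big(\int\frac{\d u}{q}\Big)^{-1},
\ee
with $I(q)=0$ if the integral diverges. We will use the formula
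\be\label{Iq}
I(q)=\inf\Big\{\int qg^2\,\d u\;:\;g\in C_c^\infty(\Rbb)\ \hbox{real},
\ \int g\,\d u=1\Big\}.
\ee
One inequality is that of Cauchy and Schwarz. The other follows by
taking $g$ proportional to $\chi/(q+\epsilon)$, with $\epsilon\to0$ and
cutoffs $\chi$ increasing to $1$.

\subsection{Positivity of moments}
\label{s4.1}

\textbf{Lemma 1:} \emph{Consider a state with fall-off $w$. Let
$g\in L^1(w\,\d u)$ be smooth and one-sided, with polynomially bounded
derivatives. Then $s_x(\bar g,g)\ge0$ for every $x$.}\medskip

\emph{Proof:} Let $\chi$ be a one-sided Schwartz function with
$\chi(0)=1$, and let $v(x)$ be a smooth real tensor. Then
$f=g(u)\chi(\epsilon u)v(x)$ is a one-sided test field. So
$K(\bar f,f)=0$ and $S(\bar f,f)\ge0$. Let $\epsilon\to0$, let $v$
concentrate at $x$, and sum over an orthonormal basis of tensors at
$x$. The limits exist by dominated convergence. \endpf

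\textbf{Theorem 2:} \emph{Consider a state with fall-off $w$. If
$q\ge0$ is a polynomial with $\int qw^2\d u<\infty$, then on every
generator}
\be\label{ineq}
\int q(u)\,\rho(u,x)\,\d u\;\ge\;I(q)\,M(x).
\ee

\emph{Proof:} Write $q=|r|^2$, where $r$ is a polynomial with no zeros
in the open upper half-plane. Since $rw\in L^2$, multiplication by $r$
maps $L^2(\d u)$ continuously into $L^1(w\,\d u)$. The functions
\be
h_m(u)=\frac{e^{im\theta}}{\sqrt\pi\,(1-iu)},\qquad m\in\mathbb{Z},
\ee
form an orthonormal basis of $L^2(\d u)$. Those with $m\ge0$ span the
one-sided functions, and $h_{-1-m}=\bar h_m$. Set
$c_m=s_x(\overline{rh_m},rh_m)$. For $m\ge0$, Lemma 1 gives $c_m\ge0$.
For $m<0$, apply the lemma to $\bar r\,h_{-1-m}$ and use the symmetry
of $s_x$. Thus $c_m\ge0$ for all $m$.

We claim that
\be\label{trace}
\int q\rho\,\d u=\sum_{m\in\mathbb{Z}}c_m .
\ee
To see this, put $F=r\,h_0\,\d u/\d\theta$ and define, on the circle,
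\be
\tilde s(\theta,\theta')=\overline{F(\theta)}\,s_x(u,u')\,F(\theta'),
\qquad \Gamma(t)=\int\tilde s(\theta+t,\theta)\,\d\theta .
\ee
Then $c_m=\int\Gamma(t)e^{-imt}\d t$ and
$2\pi\Gamma(0)=\int q\rho\,\d u$. The kernel $\tilde s$ is continuous
except where $\theta$ or $\theta'$ equals $\pi$. It is bounded by
$V(\theta)V(\theta')$, where $V=C|F|w$ is in $L^2(\d\theta)$. Hence
$\Gamma$ is bounded, and a small neighborhood of $\theta=\pi$ makes a
uniformly small contribution to it. So $\Gamma$ is continuous at $t=0$.
By Fej\'er's theorem the Ces\`aro means of $\sum c_m$ converge to
$2\pi\Gamma(0)$. As $c_m\ge0$, (\ref{trace}) follows.

This proves (\ref{ineq}) when $I(q)=0$. Otherwise $1/r$ is one-sided
and square integrable, so that
\be
\frac1r=\sum_{m\ge0}b_mh_m,\qquad \sum_{m\ge0}|b_m|^2=\frac1{I(q)} .
\ee
Then $1=\sum b_m\,rh_m$ in $L^1(w\,\d u)$. By Lemma 1, $s_x$ is
positive semi-definite on the span of the $rh_m$ with $m\ge0$. The
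Cauchy-Schwarz inequality gives
$s_x(1,1)\le\sum|b_m|^2\,\sum_{m\ge0}c_m$. Together with (\ref{trace}),
this is (\ref{ineq}). \endpf

For constant $q$ this is the averaged null energy condition. For
$q=1+u^2$ it is the familiar bound on the conformal Hamiltonian of a
current in terms of its charge \cite{bmt}, applied to one generator.

\subsection{States with prescribed flux}
\label{s4.2}

For the rest of this subsection and the next, let $p>1$ and let $k\ge0$
be the integer with
\be
k+\tfrac12<p\le k+\tfrac32 .
\ee
For fall-off $p$, Theorem 2 applies precisely to $q\in\Pol_k$. Its
converse is our main result.\medskip

\textbf{Theorem 3:} \emph{Let $Q$ be a smooth memory, and let $\rho$ be
a real Schwartz function on $\scri$ such that
\be\label{strict}
\int q(u)\,\rho(u,x)\,\d u\;>\;I(q)\,|Q(x)|^2
\ee
for all $x$ and all non-zero $q\in\Pol_k$. Then $\rho$ is the flux of a
Gaussian state with fall-off $p$ that is a density matrix in
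$\pi_Q$.}\medskip

Negative flux will come from pair correlations spread over many angular
modes. This is the mechanism of \cite{fr}. The next lemma puts it in a
form in which the flux is known exactly. For a one-sided function
$Z(u,x)=\int_0^\infty z(\omega,x)e^{i\omega u}\d\omega$, set
\be
\mathcal{N}(Z)=4\pi\,\sup_x\int_0^\infty|z(\omega,x)|^2\,
\frac{\d\omega}{\omega}.
\ee

\textbf{Lemma 2:} \emph{Let $Z_1,Z_2$ be one-sided $O(w)$ functions on
$\scri$ for which $\mathcal{N}_i=\mathcal{N}(Z_i)$ are finite. For
$\ell_\alpha\le L$ put $A_\alpha=Z_1e_\alpha$ and
$B_\alpha=Z_2e_\alpha/\kappa$, and define
\be\label{pair}
S=\Real\sum_\alpha\Big[A_\alpha\otimes B_\alpha+B_\alpha\otimes A_\alpha
+\frac{\mathcal{N}_2}{\kappa^2}\,A_\alpha\otimes\bar A_\alpha
+\mathcal{N}_1\,B_\alpha\otimes\bar B_\alpha\Big].
\ee
Then $K+S\ge0$ and $\int S\,\d u=0$, and the diagonal of $S$ is}
\be\label{pairdiag}
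2\,\Real(Z_1Z_2)+\frac1\kappa\,
\big(\mathcal{N}_2|Z_1|^2+\mathcal{N}_1|Z_2|^2\big).
\ee

\emph{Proof:} The diagonal follows from (\ref{kappa}), and
$\int S\,\d u=0$ because $\int Z_i\,\d u=0$. For a complex test field
write $A(f)=\int A\cdot f\,\d u\,\d^2x$ and $K_f=K(\bar f,f)$. We have
$\int Z_if\,\d u=\int_0^\infty z_i\hat f\,\d\omega$. Bessel's
inequality on $\Sbb^2$ and the Cauchy-Schwarz inequality in $\omega$
then give
\be
\sum_\alpha|A_\alpha(f)|^2\le\mathcal{N}_1K_f,\qquad
\sum_\alpha|B_\alpha(f)|^2\le\mathcal{N}_2K_f/\kappa^2 .
\ee
Put $a^2=\sum|\bar A_\alpha(f)|^2$ and $b^2=\sum|\bar B_\alpha(f)|^2$.
The first two terms of (\ref{pair}) contribute
\be
\Real\sum_\alpha\Big[\overline{\bar A_\alpha(f)}\,B_\alpha(f)
+\overline{\bar B_\alpha(f)}\,A_\alpha(f)\Big]
\ee
to $S(\bar f,f)$. The modulus of this expression is at most
\be
\frac a\kappa\sqrt{\mathcal{N}_2K_f}+b\sqrt{\mathcal{N}_1K_f}
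\;\le\;K_f+\frac{\mathcal{N}_2\,a^2}{2\kappa^2}
+\frac{\mathcal{N}_1\,b^2}{2}.
\ee
The last two terms of (\ref{pair}) contribute at least
$\mathcal{N}_2a^2/2\kappa^2+\mathcal{N}_1b^2/2$. \endpf

\emph{Proof of Theorem 3:} It suffices to treat $p=k+3/2$. Set
\be
n=2k+2=2p-1,\qquad \beta=n+\tfrac32,\qquad
\gamma=\tfrac12\beta=p+\tfrac14 .
\ee
We will split $\rho$ into three parts: one that carries the memory, one
that is positive, and one whose first $n$ moments vanish. Let $\Sigma$
be the compact convex set of $q\in\Pol_k$ with
$\int qe^{-u^2}\d u=1$.

\emph{Step 1: The memory.} Fix $x$. For $g$ as in (\ref{Iq}), let
$\Phi(g,q)=\int q\,(\rho-|Q|^2g^2)\,\d u$. This is concave in $g$ and
linear in $q$. By (\ref{strict}), (\ref{Iq}) and compactness, there are
finitely many $g_i$ such that $\max_i\Phi(g_i,q)>0$ on $\Sigma$. By the
minimax theorem, a convex combination of the $\Phi(g_i,\cdot)$ is
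positive on $\Sigma$. By concavity, the same combination $g$ of the
$g_i$ has $\Phi(g,\cdot)>0$ on $\Sigma$.

This $g$ also works on nearby generators. A partition of unity on
$\Sbb^2$ and concavity now yield $g\in C_c^\infty(\scri)$, with
$\int g\,\d u=1$, such that $\rho_1=\rho-|Q|^2g^2$ satisfies
$\int q\rho_1\,\d u>0$ on $\Sigma\times\Sbb^2$.

\emph{Step 2: The positive part.} By compactness the last inequality
persists for $\rho_1-\eta\br{u}^{-\beta}$, with some $\eta>0$. Let
$\mathbf{m}(x)\in\Rbb^n$ be the vector of moments of this function, of
orders $0,\ldots,n-1$. It lies in the closure of the cone of moment
vectors of non-negative functions in $C_c^\infty(\Rbb)$. For otherwise
a separating hyperplane would give a polynomial $q\ge0$ of degree at
most $2k+1$ whose integral against $\rho_1-\eta\br{u}^{-\beta}$ is
negative. Such a polynomial belongs to $\Pol_k$, which is a
contradiction.

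By a partition of unity we can therefore find $b\ge0$ in
$C_c^\infty(\scri)$ whose moments equal $m_i(x)-\epsilon_i(x)$, with
the smooth errors $\epsilon_i$ as small as we wish. Fix in advance
$\phi_0,\ldots,\phi_{n-1}\in C_c^\infty(\Rbb)$ with
$\int u^i\phi_j\,\d u=\delta_{ij}$. For sufficiently small errors,
\be\label{rho2}
\rho_2:=\eta\br{u}^{-\beta}+b+\sum_i\epsilon_i(x)\,\phi_i(u)
\;\ge\;\tfrac12\,\eta\,\br{u}^{-\beta}.
\ee
The remainder $\sigma=\rho_1-\rho_2$ is $O(\br{u}^{-\beta})$, and its
moments of order less than $n$ vanish on every generator.

\emph{Step 3: Decomposition of the remainder.} Choose a smooth
partition of unity $1=\sum_{j\ge0}\zeta_j(\omega)$ on $\omega>0$. Here
$\zeta_0$ vanishes for $\omega\le1/2$ and equals $1$ for $\omega\ge1$,
while $\zeta_j(\omega)=\zeta(2^j\omega)$ for $j\ge1$, with $\zeta$
supported in $[1/2,2]$. The functions
$\sigma_j=\zeta_j(-i\partial_u)\sigma$ are one-sided, and
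$\sigma=2\,\Real\sum_j\sigma_j$. With $R=2^j$, we claim that
\be\label{dyadic}
\sigma_j=O\big(R^{-n-1}\br{u/R}^{-\beta}\big)
\quad\hbox{uniformly in } j .
\ee
For $j=0$, note that $\sigma_0$ is the convolution of
$(1-\partial_u^2)\sigma$ with a bounded, rapidly decreasing function.
For $j\ge1$ we have
$\sigma_j(u)=R^{-1}\int\psi((u-t)/R)\,\sigma(t)\,\d t$, with $\psi$ a
fixed Schwartz function. Because the moments vanish, we may subtract
from $\psi((u-t)/R)$ its Taylor polynomial of degree $n-1$ in $t$. What
remains is bounded by $C\br{u/R}^{-\beta}|t/R|^n$, apart from the term
$\psi((u-t)/R)$ itself in the region $|u|>R$, $|t|>|u|/2$. The first
bound gives (\ref{dyadic}), since $\int|t|^n|\sigma|\,\d t<\infty$. In
the exceptional region $|\sigma(t)|\le C|u|^{-\beta}$, which also
suffices because $\beta>n+1$. The same argument applies to every
derivative of $\sigma$.

\emph{Step 4: Realization of the remainder.} Let $t_j$ be proportional
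to $2^{-j/4}$, with $\sum_jt_j=1$. Define the one-sided functions
\be
Z_{1j}=(1-iu/R)^{-\gamma},\qquad
Z_{2j}=t_j^{-1}\,(1-iu/R)^{\gamma}\,\sigma_j .
\ee
They are $O(\br{u/R}^{-\gamma})$ and
$O(t_j^{-1}R^{-n-1}\br{u/R}^{-\gamma})$ respectively. If a one-sided
$Z$ satisfies $|Z|\le\br{u}^{-\gamma}$, then $z$ is square integrable,
H\"older continuous and zero at $\omega=0$, with uniform bounds. So
$\mathcal{N}(Z)\le C$. By scaling,
\be
\mathcal{N}(Z_{1j})\le CR^2,\qquad
\mathcal{N}(Z_{2j})\le C\,t_j^{-2}R^{-2n}.
\ee
Let $S_j$ be the kernel (\ref{pair}) of the $j$th pair, with the same
$L$ for all $j$, and put $S'=\sum_jt_jS_j$.

In $t_jS_j$, the first two terms of (\ref{pair}) are
$O(R^{-2p}\br{u/R}^{-\gamma}\br{u'/R}^{-\gamma})$. The last two obey
this bound with $R^{-2p}$ replaced by $t_j^{-1}R^{-2n}$. As $n\ge2$,
\be\label{gain}
t_j^{-1}R^{-2n}\le CR^{-\beta-1/4}\le CR^{-2p}.
\ee
Since $\gamma>p$, we have
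$\sum_jR^{-2p}\br{u/R}^{-2\gamma}\le C\br{u}^{-2p}$. The Cauchy-Schwarz
inequality in $j$ then shows that $S'=O(\br{u}^{-p}\br{u'}^{-p})$. By
Lemma 2 and convexity, $K+S'\ge0$ and $\int S'\d u=0$.

By (\ref{pairdiag}) the diagonal of $S'$ is $\sigma+\nu/\kappa$, where
$\nu\ge0$ does not depend on $L$. By (\ref{gain}), the $j$th term of
$\nu$ is $O(R^{-1/4}(R^2+u^2)^{-\beta/2})$. Hence
$\nu=O(\br{u}^{-\beta})$.

\emph{Step 5: Assembly.} By (\ref{rho2}) we can now fix $L$ so large
that
\be
v^2:=\rho_2-\nu/\kappa\;\ge\;\tfrac14\,\eta\,\br{u}^{-\beta}.
\ee
The positive root $v$ is then smooth and $O(\br{u}^{-\gamma})$. Define
\be
\vartheta=2\pi\,\frac{\int_{-\infty}^uv\,\d u}
{\int_{-\infty}^{\infty}v\,\d u},\qquad
Y_\alpha=\frac{v\,e^{i\vartheta}e_\alpha}{\sqrt\kappa},\qquad
S''=\Real\sum_{\ell_\alpha\le L}Y_\alpha\otimes\bar Y_\alpha .
\ee
The kernel $S''$ is positive semi-definite, has the required fall-off,
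and has diagonal $v^2$. Also $\int S''\d u=0$, because $v\,\d u$ is
proportional to $\d\vartheta$ on each generator.

The centered Gaussian state with kernel $S'+S''$ has fall-off $p$ and
$M\equiv0$. By Theorem 1 it is a density matrix in Fock space. Displace
it by $N_0=gQ$, as in (\ref{gauss}). The result is a density matrix in
$\pi_Q$ with fall-off $p$, and its flux is
\be
(\sigma+\nu/\kappa)+v^2+|Q|^2g^2=\sigma+\rho_2+|Q|^2g^2=\rho .
\ee
\endpf

\subsection{Consequences}
\label{s4.3}

Fix $p$ and $Q$, and consider all density matrices in $\pi_Q$ with
fall-off $p$. Theorems 2 and 3 have the following consequences.

i) \emph{The complete list of quantum energy inequalities.} Let $F$ be
a smooth real function on $\scri$ with $|F|\le C\br{u}^{2k}$. Then
$\int F\rho\,\d u\,\d^2x$ is bounded below if and only if
$F(\cdot,x)\in\Pol_k$ for every $x$. In that case
\be\label{inf}
\inf\int F\rho\,\d u\,\d^2x=\int I\big(F(\cdot,x)\big)\,|Q(x)|^2\,\d^2x .
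\ee
Indeed, (\ref{strict}) is preserved if we add to $\rho$ either
$\partial_u^{2k+1}h$, with any $h\in C_c^\infty(\scri)$, or a
non-negative function of compact support. A lower bound therefore
forces $\partial_u^{2k+1}F=0$ and $F\ge0$. Conversely, Theorem 2 bounds
the left side of (\ref{inf}) from below by the right side. To approach
the bound, take $\rho=|Q|^2g^2+\delta e^{-u^2}$ with $\delta>0$ small;
this satisfies (\ref{strict}). By (\ref{Iq}), $I(F(\cdot,x))$ is upper
semi-continuous in $x$, and a partition of unity gives a $g$ for which
$\int Fg^2\d u$ lies below any given continuous strict majorant of it.

ii) \emph{The Bondi mass is unconstrained over finite times.} Any
smooth function on a slab $u_1\le u\le u_2$ is the flux there of a
state with arbitrarily small total energy. To see this, start from
$|Q|^2g^2+\delta e^{-u^2}$, with $g$ broad and $\delta$ small. Change
it to the given function on the slab, and restore its moments of order
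at most $2k$ using functions $\phi_i$ supported elsewhere. Then apply
Theorem 3. If $Q=0$ the state can also be taken arbitrarily close to
the vacuum in trace norm: realize $\rho/\epsilon$, and mix that state
into the vacuum with probability $\epsilon$.

iii) \emph{Finite moments do not imply positive moments.} Condition
(\ref{strict}) does not involve $\int u^{2k+2}\rho\,\d u$. So there are
Fock states with fall-off $k+3/2$ whose flux has compact support and
for which this moment is negative. By Theorem 2, this is impossible for
any larger $p$. Thus the relation conjectured in \cite{fs} does not
hold at $\scri$ if finiteness refers to the moments of the expected
flux. What matters is the decay of the correlations.

iv) \emph{Energy, duration and memory.} News with a $1/u^2$ tail
corresponds to $p=2$ and $k=1$. Let $E(x)=\int\rho\,\d u$ be the energy
per unit solid angle. When $E>0$, let $\tau(x)^2$ be the variance of
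$u$ with respect to the signed measure $\rho\,\d u/E$. Since
$I((u-u_0)^2+a^2)=a/\pi$ for $a\ge0$, condition (\ref{strict}) says
that $E>0$, $\tau^2>0$ and, with $G$ restored,
\be
E(x)\,\tau(x)\;>\;\frac{|Q(x)|^2}{64\pi^2G}.
\ee
For classical waves the non-strict version is Carlson's inequality
\cite{carlson}. It survives in the quantum theory with no correction in
$\hbar$, and for this fall-off it is the only constraint that does.

\subsection{Pointwise positivity}
\label{s4.4}

Each increase of $p$ by one unit brings two more moments under control,
but no power law makes the flux pointwise non-negative. The threshold
is given by the Paley-Wiener criterion, which also limits the
localization of single photons \cite{bb}. We use it in the following
form \cite{garnett}. A non-zero, integrable, one-sided function $Z$
satisfies $\int\log|Z|/(1+u^2)\,\d u>-\infty$. Conversely, every
positive integrable function with this property is the modulus of such
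a $Z$.\medskip

\textbf{Theorem 4:} \emph{Every state with fall-off $w$ has $\rho\ge0$
on all of $\scri$ if and only if}
\be\label{krein}
\int\frac{\log w(u)}{1+u^2}\,\d u=-\infty .
\ee

\emph{Proof:} Assume (\ref{krein}). Suppose that a bounded function $h$
satisfies $\int hw\,e^{i\omega u}\d u=0$ for all $\omega\ge0$. Then
$hw$ is integrable and one-sided, so it vanishes by (\ref{krein}).
Hence finite sums of the $e^{i\omega u}$ with $\omega\ge0$ are dense in
$L^1(w\,\d u)$. By Lemma 1, $s_x(\bar g,g)\ge0$ for all $g$ in this
space. Letting $g$ concentrate at $u$ gives $\rho(u,x)\ge0$.

If (\ref{krein}) fails, take a one-sided function of modulus $w$ and
convolve it with $\chi'$, where $\chi\in C_c^\infty(\Rbb)$ is non-zero.
The result $Z$ is non-zero, one-sided and $O(w)$, and
$\mathcal{N}(Z)<\infty$. The function $Z^2$ is also one-sided. So its
integral vanishes, while its real part does not vanish identically.
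Therefore $\Real Z^2<0$ somewhere. By Lemma 2 with $Z_1=Z_2=Z$ and $L$
large, some Gaussian state with fall-off $w$ has negative flux there.
\endpf

In particular, the expected Bondi mass never increases if the
correlations fall off as $e^{-\br{u}}$. It can increase if they fall
off as $\exp(-\br{u}^a)$ with $0<a<1$.

\section{Discussion}
\label{s5}

The fall-off of correlations in retarded time controls both the
infrared sector of a state and the sign of its flux. Under
(\ref{dini}), memory is the only superselection label of the news
algebra. For power laws, the classical positivity of the flux is
replaced by finitely many moment conditions on each generator, and
these conditions are complete. Under (\ref{krein}), the classical
statement is recovered. Apart from the form (\ref{vac}) of the vacuum,
the proofs use only (\ref{kappa}) with $\kappa$ unbounded. They
therefore apply also to Maxwell and massless scalar fields at $\scri$.

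The results have three limitations. First, Theorems 2 and 3 determine
the set of Schwartz fluxes up to its boundary. We have not decided
which functions that saturate (\ref{ineq}) for some $q$ and $x$ are
attained. Second, Theorem 1 concerns the algebra of the news. In the
larger algebra of \cite{aes}, memory is not central, and the theorem
describes only the restriction of a state to the news. Third, the
analysis is kinematical, as asymptotic quantization itself is. The
states of Theorem 3 may require very high multipoles, as one would
expect from the local bounds that hold for finitely many modes
\cite{flanagan}. We have not shown that they arise in scattering. It
would be of interest to find the fall-off that the gravitational
dynamics produces in outgoing correlations, since this exponent fixes
the inequalities that the radiated energy must obey.

\end{document}
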